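\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathds 1}
\newcommand{\bI}{\mathbf I}
\newcommand{\bV}{\mathbf V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bmu}{\bm\mu}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\E}{\mathbf E}

\title{A Short Proof of the Statistical Query Lower Bound\\
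for Truncated Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating $\bmu\in\R^d$ to error $\eps$ from the
Gaussian $\cN(\bmu,\bI)$ conditioned on an unknown set. Diakonikolas, Kane,
Pittas and Zarifis proved that its Statistical Query (SQ) complexity is
$d^{\poly(1/\eps)}$, already for sets of constant Gaussian surface area that are
obtained by deleting $\poly(1/\eps)$ rectangles from $\R^d$. We give a short,
self-contained proof of their theorem. The sides of the deleted rectangles are
the intervals on which a polynomial $q$ of degree less than $k$ exceeds $x^k$.
We take $q$ to be a minimizer of a convex function whose first-order conditions
are exactly the required moment identities. The argument also widens the range
of the theorem from $k\le c\,\eps^{-0.15}$ to $k\le c\,\eps^{-1/4}$.
\end{abstract}

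\section{Introduction}

A sample is \emph{truncated} if only the observations that land in some set $S$
are recorded. A basic question is whether the mean of $\cN(\bmu,\bI)$ can still
be estimated efficiently from such data. Daskalakis, Gouleakis, Tzamos and
Zampetakis~\cite{DGTZ18} showed that it can when membership in $S$ can be
tested, and that accurate estimation is impossible when $S$ is unknown and
arbitrary. Kontonis, Tzamos and Zampetakis~\cite{KTZ19} studied unknown sets of
low complexity. For sets of constant mass, they proved that the sample
complexity is polynomial in $d$, $1/\eps$ and the VC dimension. They also gave an
algorithm with running time $d^{\poly(1/\eps)}$ for sets of constant Gaussian
surface area, which was later extended to more general
distributions~\cite{LMZ24}.

Diakonikolas, Kane, Pittas and Zarifis~\cite{DKPZ24} showed that SQ algorithms
cannot close the gap between these two bounds. Their hard set is the complement
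of a $k\times k$ grid of rectangles, with $k=\poly(1/\eps)$, and it forces
complexity $d^{\Omega(k)}$. A recent algorithm of V\'ari-Kakas and
Wiedmer~\cite{VW26} handles such grids in time $d^{O(k)}/\eps^2$.

Most of the work in~\cite{DKPZ24} goes into finding two unions of $k$ intervals
with prescribed Gaussian moments. For one of them, the proof clips a likelihood
ratio, repairs the moments with Legendre polynomials, and rounds the result at
random on a fine partition of the line. For the other, it analyzes an explicit
fine partition. Both sets then have only approximately correct moments and far
too many intervals. A differential equation for the endpoints, followed by a
passage to the limit, removes these two defects. The clipping and repair steps
reappear in later work on missing data~\cite{DKP26}, and we know of no other
proof of the theorem. This leads us to ask:
\begin{center}
\emph{Can the hard set be found in one step, with exact moments\\
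and the right number of intervals?}
\end{center}
We show that it can, by minimizing a convex function of $k$ variables once for
each axis.

\subsection{Our Results}

\paragraph{SQ Model Basics}
An SQ algorithm~\cite{Kea98} sees its input distribution only through
approximate expectations.

\begin{definition}[STAT Oracle]
A query to a distribution $D$ on $\R^d$ consists of a measurable function
$f:\R^d\to[-1,1]$ and a tolerance $\tau>0$. The oracle may return any number
within $\tau$ of $\E_{\bx\sim D}[f(\bx)]$.
\end{definition}

Algorithms may be adaptive and randomized. They must succeed with probability
at least $2/3$ against every valid oracle.

\paragraph{Main Result}
A \emph{rectangle} is a product of intervals, possibly unbounded, in some
orthonormal basis of $\R^d$, as in the hard instances of~\cite{DKPZ24}. We call a
pair $(\bmu,S)$ \emph{$k$-admissible} if
\begin{itemize}
\item[(i)] $\R^d\setminus S$ is a union of at most $k^2$ rectangles, and
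\item[(ii)] $S$ has mass at least $3/4$ under $\cN(\bmu,\bI)$, and has Gaussian
surface area at most $1$ with respect to both $\cN(\bzero,\bI)$ and
$\cN(\bmu,\bI)$.
\end{itemize}

\begin{theorem}[SQ Hardness of Estimation]\label{thm:main}
Let $d,k\in\Z_+$ and $\eps\ge 1/d$ satisfy $k\le\eps^{-1/4}/32$. Consider an SQ
algorithm that, for every $k$-admissible pair $(\bmu,S)$, given access to
$\cN(\bmu,\bI)$ conditioned on $S$, returns $\hat\bmu$ with
$\|\hat\bmu-\bmu\|_2\le\eps$. It must use $2^{\Omega(\sqrt d)}$ queries, or a query
of tolerance less than $d^{-k/10}$.
\end{theorem}

The main theorem of~\cite{DKPZ24} assumes $\eps>d^{-c}$ and
$k\le c\,\eps^{-0.15}$ for a small constant $c$. It concludes that
$2^{d^{\Omega(1)}}$ queries or tolerance $d^{-\Omega(k)}$ are needed. For
$c\le1/32$ those assumptions imply ours, so Theorem~\ref{thm:main} contains that
result. Apart from calculus, our proof uses only Hoeffding's inequality and the
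orthogonality relations of Hermite polynomials.

\subsection{Overview of Techniques}

We keep the outer structure of~\cite{DKPZ24}. By the hidden-subspace method
of~\cite{DKS17,DKPZ21}, it is enough to truncate a shifted Gaussian in the plane
so that its moments of degree less than $k$ become those of $\cN(\bzero,\bI_2)$.
We delete a product $T\times U$, where $T$ and $U$ are unions of $k$ intervals
of small mass $\delta$. The moments of a product factorize, and its surface area
is $O(k\delta)$. This shape, and both observations about it, are due
to~\cite{DKPZ24}. Our contribution is the way $T$ and $U$ are found.

For a Gaussian variable $X$ and a linear functional $L$, each of the two sets has
to solve a system of the form
\[
\E[p(X)\Ind(X\in T)]=\delta\E[p(X)]+L(p)\qquad\text{whenever }\deg p<k .
\]
For $U$ the functional is zero, and for $T$ it compensates for the shift of the
mean. We look for a solution $T=\{x:q(x)>x^k\}$ with $\deg q<k$, which
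automatically has at most $k$ intervals. The system then says that $q$ is a
critical point of an explicit convex function. That function has a minimizer as
soon as $|L(p)|\le\frac\delta2\E|p(X)|$ for all $p$ (Lemma~\ref{lem:intervals}).

One estimate remains: a small shift changes $\E[p(X)]$ by a small fraction of
$\E|p(X)|$ (Lemma~\ref{lem:shift}). The likelihood ratio of a real shift is
unbounded, which is why~\cite{DKPZ24} clips it and then repairs the moments. For
an \emph{imaginary} shift the same expression is bounded. Since $\E[p(X+z)]$ is
a polynomial of low degree in $z$, a bound for imaginary $z$ controls it for
small real $z$.

Both lemmata have classical roots. Lemma~\ref{lem:intervals} is a version of the
solvability criterion for Markov's moment problem~\cite{KN77}. Its proof is the
optimality condition for best $L^1$ approximation, with the asymmetric loss of
quantile regression~\cite{KB78}. The case $\delta=1/2$, $L=0$ follows from the
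Hobby--Rice theorem~\cite{HR65}, and such sets were used for SQ lower bounds
in~\cite{DKZ20}. Duality with $L^1$ approximation was used to build SQ-hard
instances in~\cite{DKPZ21}. Lemma~\ref{lem:shift} is a crude inequality of
Bernstein--Markov type, proved by the usual passage from algebraic to
trigonometric polynomials. See~\cite{EI18} for finer inequalities of this kind in
Gauss space.

\section{Preliminaries}

\paragraph{Basic Notation}
Throughout, $k$ is a positive integer and $\cP$ is the $k$-dimensional space of
real univariate polynomials of degree less than $k$. If a distribution $A$ has
density $R$ relative to a distribution $B$, then $\chi^2(A,B)=\E_B[R^2]-1$.

\begin{definition}[Truncated Gaussian]
We write $\cN(\bmu,\bI,S)$ for the law of $\bx\sim\cN(\bmu,\bI)$ conditioned on
the event $\bx\in S$.
\end{definition}

\begin{definition}[Gaussian Surface Area]
Let $S_h$ be the set of points at distance at most $h$ from $S$. The surface area
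of $S$ with respect to a Gaussian measure $\gamma$ is
$\liminf_{h\downarrow0}\gamma(S_h\setminus S)/h$.
\end{definition}

\paragraph{Background on the SQ Model}
We pass from the plane to $\R^d$ in the standard way.

\begin{definition}[Hidden Subspace Distribution]
Let $A$ have density $R$ relative to $\cN(\bzero,\bI_2)$, and let
$\bV\in\R^{2\times d}$ have orthonormal rows. Then $P_{A,\bV}$ is the distribution
with density $R(\bV\bx)$ relative to $\cN(\bzero,\bI_d)$.
\end{definition}

The next statement is the generic lower bound of~\cite{FGR13,DKS17,DKPZ21} with
explicit constants. It is not specific to truncation, and \cite{DKPZ24} starts
from the same bound. Appendix~\ref{app:sq} contains a direct proof.

\begin{fact}\label{fact:sq}
Let $d\ge(32k)^4$. Let $A$ be a distribution on $\R^2$ with
$\chi^2(A,\cN(\bzero,\bI_2))\le1$ whose moments of total degree less than $k$
equal those of $\cN(\bzero,\bI_2)$. An SQ algorithm that distinguishes
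$\cN(\bzero,\bI_d)$ from all the distributions $P_{A,\bV}$, using only tolerances
at least $d^{-k/10}$, makes at least $e^{\sqrt d/15}/6$ queries.
\end{fact}

\section{The SQ Lower Bound}

We prove hardness of a testing problem and deduce hardness of estimation from it.

\begin{theorem}[SQ Hardness of Testing]\label{thm:test}
Let $d,k,\eps$ be as in Theorem~\ref{thm:main}, and consider the following two
hypotheses on a distribution $D$.
\begin{enumerate}
\item Null: $D=\cN(\bzero,\bI)$.
\item Alternative: $D=\cN(\bmu,\bI,S)$ for a $k$-admissible pair with
$\|\bmu\|_2=3\eps$.
\end{enumerate}
An SQ algorithm that decides between them must use $2^{\Omega(\sqrt d)}$ queries,
or a query of tolerance less than $d^{-k/10}$.
\end{theorem}

The pair $(\bzero,\R^d)$ is $k$-admissible. An estimator as in
Theorem~\ref{thm:main} therefore returns $\|\hat\bmu\|_2\le\eps$ under the null
and $\|\hat\bmu\|_2\ge2\eps$ under the alternative, so Theorem~\ref{thm:test}
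implies Theorem~\ref{thm:main}. The hard distribution is given by the following
proposition.

\begin{proposition}\label{prop:A}
For every $0\le a\le1/(32k^4)$ there is a distribution $A$ on $\R^2$ such that:
\begin{enumerate}
\item $A$ and $\cN(\bzero,\bI_2)$ have the same moments of total degree less
than $k$.
\item $\chi^2(A,\cN(\bzero,\bI_2))\le1$.
\item Each $P_{A,\bV}$ equals $\cN(\bmu,\bI,S)$ for a $k$-admissible pair with
$\|\bmu\|_2=a$.
\end{enumerate}
\end{proposition}

The assumptions of Theorem~\ref{thm:test} say that $d\ge1/\eps\ge(32k)^4$. Hence
Proposition~\ref{prop:A} applies with $a=3\eps$, and Fact~\ref{fact:sq} gives
Theorem~\ref{thm:test}.

The proposition rests on two lemmata, proved in Sections~\ref{sec:intervals}
and~\ref{sec:shift}. The first produces both $T$ and $U$.

\begin{lemma}\label{lem:intervals}
Let $a\in\R$, $X\sim\cN(a,1)$ and $0<\delta\le1/2$. Let $L:\cP\to\R$ be linear,
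with $|L(p)|\le\frac\delta2\E|p(X)|$ for all $p\in\cP$. Then there is a union $T$
of at most $k$ open intervals such that
\[
\E[p(X)\Ind(X\in T)]=\delta\E[p(X)]+L(p)\qquad\text{for all }p\in\cP .
\]
\end{lemma}

The second lets us verify the hypothesis of the first.

\begin{lemma}\label{lem:shift}
Let $X\sim\cN(a,1)$ and $Y\sim\cN(0,1)$, where $0\le a\le1/k$. Then
\[
\big|\E[p(X)]-\E[p(Y)]\big|\le4k^2a\,\E|p(X)|\qquad\text{for all }p\in\cP .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Let $X\sim\cN(a,1)$ and $Y\sim\cN(0,1)$ be independent, and put
\[
\delta=\frac1{2k},\qquad Z=1-\delta^2\ge\frac34,\qquad
L(p)=\frac Z\delta\big(\E[p(X)]-\E[p(Y)]\big).
\]
Since $4k^2a\le\delta^2/2$, Lemma~\ref{lem:shift} gives
$|L(p)|\le\frac\delta2\E|p(X)|$. Apply Lemma~\ref{lem:intervals} to $X$ and $L$ to
obtain $T$, and to $Y$ and the zero functional to obtain $U$. Taking $p=1$ shows
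that $\Pr[X\in T]=\Pr[Y\in U]=\delta$. Let $A$ be the law of $(X,Y)$ conditioned
on $(X,Y)\notin T\times U$, an event of probability $Z$.

\smallskip\noindent\emph{Item 1.} For $p,q\in\cP$, independence gives
\begin{align*}
\E\big[p(X)q(Y)\Ind((X,Y)\notin T\times U)\big]
&=\E[p(X)]\E[q(Y)]-\big(\delta\E[p(X)]+L(p)\big)\,\delta\E[q(Y)]\\
&=\big(Z\E[p(X)]-\delta L(p)\big)\E[q(Y)]\\
&=Z\E[p(Y)]\E[q(Y)].
\end{align*}
Divide by $Z$ and take $p$ and $q$ to be monomials.

\smallskip\noindent\emph{Item 2.} The density of $A$ relative to
$\cN(\bzero,\bI_2)$ is
\begin{equation}\label{eq:density}
R(x,y)=Z^{-1}e^{ax-a^2/2}\,\Ind((x,y)\notin T\times U).
\end{equation}
Its second moment is at most $Z^{-2}e^{a^2}\le\frac{16}9e^{1/1024}<2$.

\smallskip\noindent\emph{Item 3.} Let $\bmu$ be $a$ times the first row of $\bV$,
and let $S=\{\bx:\bV\bx\notin T\times U\}$. By~\eqref{eq:density},
$P_{A,\bV}=\cN(\bmu,\bI,S)$. The set $S$ has mass $Z$ under $\cN(\bmu,\bI)$, and
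its complement is a union of at most $k^2$ rectangles.

To bound the surface area, draw $\bx$ from $\cN(\bmu,\bI)$ or from
$\cN(\bzero,\bI)$, and write $(x,y)=\bV\bx$. In both cases $x$ and $y$ are
independent, with densities at most $1/\sqrt{2\pi}<0.4$. Also
$\Pr[y\in U]=\delta$ and $\Pr[x\in T]\le\delta+a$, because $\cN(0,1)$ and
$\cN(a,1)$ are at total variation distance at most $a$. If
$\bx\in S_h\setminus S$, then $(x,y)\in T\times U$ and one of the two coordinates
is within $h$ of an endpoint of its interval. This confines that coordinate to a
set of length at most $2kh$. So the surface area is at most
\[
0.4\cdot2k\,\big(\Pr[y\in U]+\Pr[x\in T]\big)\le0.8\,k(2\delta+a)=0.8\,(1+ka)<1 .
\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:intervals}}\label{sec:intervals}

Let $\psi(t)=\max(t,0)-\delta t$. This function is $1$-Lipschitz, satisfies
$\psi(t)\ge\delta|t|$, and has derivative $\Ind(t>0)-\delta$ at every $t\ne0$.
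Define a continuous function on $\cP$ by
\[
F(q)=\E\big[\psi\big(q(X)-X^k\big)\big]-L(q).
\]
By the hypothesis on $L$,
\[
F(q)\ge\delta\E|q(X)-X^k|-\tfrac\delta2\E|q(X)|
\ge\tfrac\delta2\E|q(X)|-\delta\E|X^k| .
\]
Since $q\mapsto\E|q(X)|$ is a norm on the finite-dimensional space $\cP$, the
function $F$ attains its minimum at some $q$. Set
\[
T=\{x\in\R:q(x)>x^k\}.
\]
This set is open and bounded above, so each of its components has a right
endpoint, which is a root of $q(x)-x^k$. That polynomial has degree $k$. Hence
$T$ has at most $k$ components, and $q(X)\ne X^k$ almost surely. For $p\in\cP$ we
may therefore differentiate under the expectation, the difference quotients being
dominated by $|p(X)|$. Minimality of $q$ gives
\[
0=\frac{\mathrm d}{\mathrm dt}F(q+tp)\Big|_{t=0}
=\E\big[p(X)\big(\Ind(X\in T)-\delta\big)\big]-L(p),
\]
which is the required identity. \qed

\section{Proof of Lemma~\ref{lem:shift}}\label{sec:shift}

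Let $Q(z)=\E[p(X+z)]$, a polynomial in $z$ of degree less than $k$. We have to
bound $|Q(-a)-Q(0)|$. For real $z$, the likelihood ratio of $\cN(a+z,1)$ to
$\cN(a,1)$ gives
\[
Q(z)=\E\big[p(X)\,e^{z(X-a)-z^2/2}\big].
\]
Both sides are entire functions, so this holds for all complex $z$. When
$z=i\sin\theta$ with $\theta$ real, the exponential has modulus at most
$\sqrt e<2$. Thus $|Q(i\sin\theta)|\le M:=2\E|p(X)|$.

Substituting $z=\sinh s=(e^s-e^{-s})/2$ and expanding, we can write
\[
Q(\sinh s)=\sum_{|j|<k}c_je^{js}.
\]
Taking $s=i\theta$ shows that the $c_j$ are the Fourier coefficients of
$\theta\mapsto Q(i\sin\theta)$, so $|c_j|\le M$. Now take the real $s$ with
$\sinh s=-a$. It satisfies $|s|\le a\le1/k$. Since $|e^u-1|\le2|u|$ for $|u|\le1$,
\[
|Q(-a)-Q(0)|\le M\sum_{|j|<k}|e^{js}-1|\le2aM\sum_{|j|<k}|j|\le2k^2aM
=4k^2a\,\E|p(X)|,
\]
as claimed. \qed

\appendix

\section{Proof of Fact~\ref{fact:sq}}\label{app:sq}

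We follow the pairwise-correlation argument of~\cite{FGR13,DKS17}. Inner products
and norms of functions are taken in $L^2$ of the standard Gaussian measure. The
normalized Hermite polynomials $h_0,h_1,\dots$ form an orthonormal basis of
$L^2(\cN(0,1))$. If $G,G'$ are jointly Gaussian standard normals with correlation
$\rho$, then $\E[h_j(G)h_l(G')]=\rho^j\Ind(j=l)$; see~\cite[Section~11.2]{OD14}.

\paragraph{Correlations.}
Let $1+r$ be the density of $A$ relative to $\cN(\bzero,\bI_2)$. The assumptions
on $A$ say that
\[
r(x,y)=\sum_{j+l\ge k}b_{jl}\,h_j(x)h_l(y),\qquad\sum_{j+l\ge k}b_{jl}^2\le1 .
\]
Let $n=\lfloor d/2\rfloor\ge d/3$, and let $\bx'$ and $\bx''$ be the first and
second blocks of $n$ coordinates of $\bx\in\R^d$. For $\bv\in\{\pm n^{-1/2}\}^n$,
the map $\bV\bx=(\bv\cdot\bx',\bv\cdot\bx'')$ has orthonormal rows. Write
$P_\bv=P_{A,\bV}$ and $r_\bv(\bx)=r(\bV\bx)$. The two blocks are independent, so
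\begin{equation}\label{eq:corr}
|\langle r_\bv,r_\bw\rangle|
=\Big|\sum_{j+l\ge k}b_{jl}^2\,(\bv\cdot\bw)^{j+l}\Big|\le|\bv\cdot\bw|^k .
\end{equation}
From now on $\bv$ and $\bw$ are independent and uniform on $\{\pm n^{-1/2}\}^n$.
Then $\bv\cdot\bw$ is an average of $n$ independent signs, and Hoeffding's
inequality gives
$\Pr[|\bv\cdot\bw|>d^{-1/4}]\le2e^{-n/(2\sqrt d)}\le2e^{-\sqrt d/6}$.

\paragraph{One query.}
Let $\tau=d^{-k/10}$ and $f:\R^d\to[-1,1]$. The expectations of $f$ under $P_\bv$
and under $\cN(\bzero,\bI)$ differ by $\langle f,r_\bv\rangle$. Say that $f$
\emph{detects} $\bv$ if $|\langle f,r_\bv\rangle|>\tau$, and let $\beta$ be the
probability of this event. Let $\sigma_\bv$ be the sign of
$\langle f,r_\bv\rangle$ if $f$ detects $\bv$, and $0$ otherwise. By
Cauchy--Schwarz and~\eqref{eq:corr},
\[
\beta^2\tau^2\le\big\langle f,\E_\bv[\sigma_\bv r_\bv]\big\rangle^2
\le\big\|\E_\bv[\sigma_\bv r_\bv]\big\|^2
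\le\E_{\bv,\bw}\big[|\sigma_\bv\sigma_\bw|\,|\bv\cdot\bw|^k\big]
\le\beta^2d^{-k/4}+2e^{-\sqrt d/6}.
\]
Since $d\ge2^{20}$, we have $d^{-k/4}\le\tau^2/2$. Since $k\le d^{1/4}/32$ and
$\ln d\le4d^{1/4}$, we have $1/\tau\le e^{\sqrt d/80}$. Therefore
$\beta\le2\tau^{-1}e^{-\sqrt d/12}\le2e^{-\sqrt d/15}$.

\paragraph{Many queries.}
Suppose the algorithm makes at most $m$ queries, all of tolerance at least $\tau$.
Run it with each query answered by its exact expectation under $\cN(\bzero,\bI)$.
This run is independent of $\bv$, and it outputs ``null'' with probability at
least $2/3$. Now run it on $P_\bv$ with the same random bits. Answer a query by its
expectation under $P_\bv$ if it detects $\bv$, and by its expectation under
$\cN(\bzero,\bI)$ otherwise. These answers are valid for $P_\bv$, so the second run
outputs ``null'' with probability at most $1/3$. The two runs coincide unless some
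query of the first run detects $\bv$. A union bound gives
$2m\,e^{-\sqrt d/15}\ge1/3$, that is, $m\ge e^{\sqrt d/15}/6$. \qed

\end{document}
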